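\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}

\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bK}{\mathbb K}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
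\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\BB}{\mathbf B}
\newcommand{\BC}{\mathbf C}
\newcommand{\BE}{\mathbf E}
\newcommand{\BF}{\mathbf F}
\newcommand{\BM}{\mathbf M}
\newcommand{\BS}{\mathbf S}
\newcommand{\BW}{\mathbf W}
\newcommand{\BGr}{\mathbf{Gr}}
\newcommand{\BFl}{\mathbf{Fl}}
\newcommand{\BHck}{\mathbf{Hck}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hck}{\mathrm{Hck}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Gs}{G^{\mathrm s}}
\newcommand{\sHom}{\mathcal H\!\mathit{om}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
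\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}

\title{On close fields and limits of excursion operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Li-Huerta's theorem that, for quasisplit groups and
$\ov\bF_\ell$-coefficients, the Fargues--Scholze correspondence respects close
local fields. For $\ov\bQ_\ell$-coefficients we obtain agreement on the whole
inertia subgroup, where he obtained it on wild inertia. We write each excursion
operator as parallel transport over a polyannulus and pass to the limit along
ultrafilters. The structure theory of Fargues--Scholze is only applied to one
local field at a time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Close fields}
A highly ramified $p$-adic field is hard to tell apart from a local function
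field. Write $E'$ for $\bF_q(\!(t)\!)$, and let $E$ be a $p$-adic field with
residue field $\bF_q$, absolute ramification index $e$, and a chosen uniformizer
$\pi$. Then $\cO_E/\pi^e\cong\bF_q[t]/t^e$. Deligne \cite{Del}, continuing work
of Krasner, promoted this congruence to an isomorphism
\[
W/I^e\cong W'/I'^e
\]
between the quotients of the Weil groups by their $e$-th upper ramification
subgroups. It is canonical up to conjugation, and it respects the ramification
filtrations.

Fix $n\geq1$ and a quasisplit connected reductive group $G'$ over $E'$ that
splits over a finite Galois extension $F'$ fixed by $I'^n$. Thus $G'$ is
obtained from a pinned split group $\Gs$ over $\bZ$ through an action of
$Q=\mathrm{Gal}(F'/E')$ by pinned automorphisms. When $e\geq n$, the same data
define a group $G$ over $E$, and both groups have $L$-group $\wh G\rtimes Q$.
Write $K\subseteq G(E)$ and $K'\subseteq G'(E')$ for the $n$-th congruence
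subgroups. For large $e$, an explicit matching of double cosets gives an
isomorphism of integral Hecke algebras
\[
\eta:\cH(G'(E'),K')\xrightarrow{\sim}\cH(G(E),K).
\]
This is due to Kazhdan \cite{Kaz} for split groups and to Ganapathy
\cite{Gan22} in general. We use the variant in \cite[Appendix A]{LH}, whose
definition is recalled in Appendix \ref{s:Kazhdan}.

Let $\ell\neq p$ be a prime. Irreducible smooth representations $\sigma$ of
$G(E)$ and $\sigma'$ of $G'(E')$, over $\ov\bF_\ell$ or $\ov\bQ_\ell$, are said
to \emph{correspond} if $\sigma^K$ and $\sigma'^{K'}$ are nonzero and isomorphic
via $\eta$. This is a bijection between the irreducible representations with
nonzero $K$-invariants and those with nonzero $K'$-invariants.

\subsection*{Local Langlands}
Fargues--Scholze \cite{FS} attach to $\sigma$ a semisimple $L$-parameter
$\rho_\sigma:W\to\wh G\rtimes Q$, defined up to $\wh G$-conjugacy. Our aim is a
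short proof of the following theorem of Li-Huerta \cite[Theorem A]{LH}.

\begin{thmA}
There is an integer $d\geq n$ with the following property. Let $(E,\pi)$ be as
above with $e\geq d$, and let $\sigma$ and $\sigma'$ be corresponding
representations over $\ov\bF_\ell$. Then
\begin{enumerate}[i)]
\item $\rho_\sigma$ is trivial on $I^d$, and $\rho_{\sigma'}$ is trivial on
$I'^d$,
\item under $W/I^d\cong W'/I'^d$, the parameters $\rho_\sigma$ and
$\rho_{\sigma'}$ are $\wh G$-conjugate.
\end{enumerate}
\end{thmA}

The same argument gives a result in characteristic zero.

\begin{thmB}
There is an integer $d\geq n$ with the following property. Let $(E,\pi)$ be as
above with $e\geq d$, and let $\sigma$ and $\sigma'$ be corresponding
representations over $\ov\bQ_\ell$. Then
\begin{enumerate}[i)]
\item $\rho_\sigma$ is trivial on $I^d$, and $\rho_{\sigma'}$ is trivial on
$I'^d$,
\item under $W/I^d\cong W'/I'^d$, the restrictions of $\rho_\sigma$ and
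$\rho_{\sigma'}$ to the \emph{inertia} subgroup are $\wh G$-conjugate.
\end{enumerate}
\end{thmB}

This contains \cite[Theorem B]{LH}, where part ii) is proved for wild inertia.

\begin{rems*}\hfill
\begin{enumerate}[1)]
\item The isomorphism $\eta$ is needed to state the theorems, so we take its
existence as given. Apart from this, we use no result of \cite{LH}. The one
further property of $\eta$ that we need is Proposition \ref{ss:Kazhdan}, which
we derive from the definition.
\item As in \cite{LH}, the integer $d$ is ineffective and may depend on $\ell$.
We do not prove that the two parameters in Theorem B agree on the whole Weil
group.
\end{enumerate}
\end{rems*}

\subsection*{Idea of proof}
Consider a sequence of $p$-adic fields $E_i$ whose ramification indices tend to
infinity. Following a suggestion of Scholze, Li-Huerta assembles the $E_i$ and
$E_\infty=E'$ into a family over the one-point compactification
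$\Nb=\bN\cup\{\infty\}$. He then rebuilds a large part of \cite{FS} over this
family: Lubin--Tate theory, Banach--Colmez spaces, Harder--Narasimhan
filtrations, the stack $\Bun_G$, Drinfeld's lemma, hyperbolic localization, and
geometric Satake. To our knowledge, this is the only earlier proof of Theorem A.
Algebraic families of affine Grassmannians have been used to compare equal and
mixed characteristic by Bando \cite{Ban} and Bartling--Ito \cite{BI}, for other
purposes.

We keep Li-Huerta's family of fields, his period rings and affine
Grassmannians, and his plan of interpolating each excursion operator. However,
we extend none of the theories just listed. Three observations replace them.

First, an excursion operator for a single field is a composition
\begin{equation}\label{eq:intro}\tag{$\star$}
C_c^\infty(G(E))\longrightarrow\cF_{b_1}\xrightarrow{\ \sim\ }\cF_{b_\ga}
\longrightarrow C_c^\infty(G(E)).
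\end{equation}
Here $\cF$ is the compactly supported cohomology of a space $M$ of local
shtukas over a connected affinoid $D$ that \emph{does not depend on $E$}. The
outer arrows are the creation and annihilation maps of V.~Lafforgue \cite{Laf},
and the middle arrow is parallel transport in the constant sheaf $\cF$. Since
$D$ is quasicompact, parallel transport is continuous in any family of sheaves
that is constant on each fiber. So Drinfeld's lemma is only needed fiberwise.

Second, to form compactly supported cohomology in the family, it suffices to
know that $M$ is locally compact there. The points of $M$ are
Frobenius-invariant meromorphic matrices, and local compactness follows from the
argument behind Montel's theorem. We phrase it using products of points, a
device taken from \cite{Gle}. We never need to know that our families are
diamonds.

Third, rather than spreading Satake sheaves out from $E_\infty$, we push them
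forward from $\bN$ to its Stone--\v Cech compactification $\Om$. Morphisms then
extend by adjunction. This is modeled on the description of universally locally
acyclic sheaves over valuation rings in \cite{HS}, and the use of ultrafilters
to compare local fields goes back to \cite{AK}. Demazure resolutions, used as in
\cite[\S VI.5]{FS}, show that the limits are Satake sheaves. They agree with the
expected ones up to an inner automorphism of $\wh G$, which does not affect
\eqref{eq:intro}.

The outcome is that excursion operators for $E_i$ converge $\ell$-adically to
those for $E_\infty$ (Theorem \ref{ss:convergence}, a form of the excursion
algebra statement in \cite[\S9]{LH}). Both theorems follow from this by
elementary algebra.

\subsection*{Outline}
In \S\ref{s:one}, we recall what we need from \cite{FS} and obtain
\eqref{eq:intro}. In \S\ref{s:fields}, we set up sequences of fields and their
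period rings. In \S\ref{s:modifications}, we prove the compactness statement,
and in \S\ref{s:limits}, we take limits of Satake sheaves. The main theorems are
proved in \S\ref{s:final}.

\subsection*{Notation}
Let $L$ be a finite extension of $\bQ_\ell(\sqrt q)$, which we enlarge when
needed, with uniformizer $\lambda$ and residue field $\bF$. Sheaves have
coefficients in $\La=\cO_L/\lambda^m$, and functors between derived categories
are derived. Write $\Rep\wh G$ for the category of representations of $\wh G$ on
finite free $\La$-modules. Write $2\rho_G$ for the sum of the positive roots of
$\Gs$, viewed as a cocharacter of $\wh T\subseteq\wh G$.

Write $C$ for a completed algebraic closure of $E'$, with $|t|=1/q$. All
v-stacks live over $\ov\bF_q\subseteq C$. We use the six operations of
\cite{Sch}, and in particular these facts about small v-stacks.
\begin{enumerate}[(E1)]
\item A qcqs map of v-sheaves is surjective if it is surjective on points, and
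it is an isomorphism if it is bijective on geometric points
\cite[Lemmas 12.11 and 12.5]{Sch}.
\item On bounded below complexes, pushforward along a qcqs map commutes with
every base change \cite[Proposition 17.6]{Sch}.
\item Pushforward along any map commutes with smooth base change
\cite[Proposition 23.16]{Sch}. Here \emph{smooth} means separated, representable
in locally spatial diamonds, and $\ell$-cohomologically smooth.
\end{enumerate}

\section{Excursion operators over one field}\label{s:one}
In this section, $E$ is a single local field, either $p$-adic or equal to $E'$.
We list the results of Fargues--Scholze that we use, and we rewrite their
excursion operators in a form that involves neither $\Bun_G$ nor $\Div^1$.

\subsection{}\label{ss:Satake}
Identify the tilt of a completed algebraic closure of $E$ with $C$, in such a
way that $t^\sharp=\pi$. This gives a point $\Spa C\to\Div^1$, over which $G$ is
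identified with $\Gs$. Write $\Gr=LG/L^+G$ and $\Hck=[L^+G\backslash\Gr]$ for
the affine Grassmannian and local Hecke stack at this point, and write
$\Gr_\mu\subseteq\Gr_{\leq\mu}$ for the Schubert cells and varieties. Write
$\delta$ for the constant sheaf on the unit section, $H$ for total cohomology on
$\Gr$, and $\Sat$ for the Satake category. The following facts are in
\cite[\S\S VI.6, VI.7, VI.11]{FS}; see also \cite[\S6]{AGLR}.
\begin{enumerate}[a)]
\item Sheaves on $\Hck$ are constant on each Schubert cell. A complex $A$ on
$\Hck$ with bounded support lies in $\Sat$ if and only if its stalks are perfect
and $A\otimes_\La\bF$ is perverse. Pullback to $\Gr$ is fully faithful on
$\Sat$.
\item There is an exact equivalence $V\mapsto S_V$ from $\Rep\wh G$ to $\Sat$,
compatible with extension of scalars, such that $H(S_V)=V$. Cohomological degree
corresponds to the weight of $2\rho_G$. The sheaf $S_V$ is supported on
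$\Gr_{\leq\mu}$ if and only if the dominant weights of $V$ are $\leq\mu$. When
$\La=\bF$, simple modules correspond to the intersection complexes $\IC_\mu$.
\end{enumerate}

\subsection{}\label{ss:fusion}
Let $J$ be a finite ordered set. On $(\Spa C)^J\times\Spa C$, normalize absolute
values using the last factor, and write $\varpi_j$ for the pullback of $t$ from
the $j$-th factor. Write $D$ for the locus where every $|\varpi_j|$ lies in a
fixed closed subinterval of $(0,1)$ with endpoints in $q^{\bQ}$, taken as large
as needed. Since $C$ is a completed union of Laurent series fields over
$\ov\bF_q$, the space $D$ is an inverse limit of perfected closed polyannuli
over $C$. Hence $D$ is affinoid perfectoid and connected.

The map $\Spa C\to\Div^1$ is a $W$-torsor, where an element of $W$ acts through
its action on the tilt, composed with the power of Frobenius that makes it
$\ov\bF_q$-linear \cite[\S IV.7]{FS}. Write $b_1$ for the diagonal $C$-point of
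$D$, and write $b_\ga$ for its translate by $\ga\in W^J$. On a sheaf pulled back
from $[*/W^J]$, the action of $\ga$ is parallel transport along $D$ from $b_1$
to $b_\ga$, followed by the identification of these points in $(\Div^1)^J$. We
also fix a $C$-point $b_*$ of $D$ at which $\varpi_j=t^{c_j}$ for distinct
$c_j\in\bZ[1/p]\cap[1,q)$. At $b_*$, the legs are disjoint on the
Fargues--Fontaine curve.

Write $\Gr_D\to D$ for the space of modifications of the trivial $G$-bundle at
the legs. Let $V=\boxtimes_jV_j$ with $V_j\in\Rep\wh G$. Consider chains of
modifications of the trivial bundle whose $j$-th step takes place at the $j$-th
leg. The $j$-th step gives a map $p_j$ from the space of chains to $\Hck$. Write
$S_V$ for the pushforward of $\bigotimes_jp_j^*S_{V_j}$ to $\Gr_D$.

Suppose first that the $V_j$ are representations of $\wh G\rtimes Q$. By
\cite[\S\S VI.9--VI.11]{FS}, the complex $S_V$ descends to $(\Div^1)^J$, its
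restriction to the diagonal is $S_{\otimes V_j}$, and its relative total
cohomology $H(S_V)$ is the local system $V$, compatibly with the K\"unneth
isomorphism where the legs are disjoint. Here $w\in W$ acts on $V_j$ through
\[
\dot w=2\rho_G(\sqrt q)^{\deg w}\cdot\ov w\in\wh T\rtimes Q,
\]
where $\ov w$ is the image of $w$ in $Q$, and $\deg:W\to\bZ$ is normalized by a
sign convention that does not depend on $E$. Write
\[
\Delta_\ga:\wh G\to\wh G^J,\qquad g\mapsto(\dot\ga_j^{-1}g\dot\ga_j)_{j\in J}.
\]
Since $b_1$ and $b_\ga$ have the same image in $(\Div^1)^J$, we obtain:
\begin{enumerate}[a)]
\item The sheaf $H(S_V)$ on $D$ is constant. We identify it with $V$ using the
K\"unneth isomorphism at $b_*$.
\item There is an isomorphism $b_1^*S_V\cong S_{\otimes V_j}$ that induces the
identity of $V$.
\item The functor $H$ identifies $\Hom(b_\ga^*S_V,\delta)$ with the module of
$\Delta_\ga$-invariant linear forms on $V$.
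\end{enumerate}
These three statements hold for arbitrary $V_j\in\Rep\wh G$, because $V_j$ is a
direct summand of the restriction of its induction to $\wh G\rtimes Q$.

\subsection{}\label{ss:formula}
Write $\pr:M\to D$ for the space of modifications at the legs from the trivial
$G$-bundle to itself. It maps to $\Gr_D$, and the preimage of the unit section
is $\ul{G(E)}\times D$. We keep the names $S_V$ and $\delta$ for their pullbacks
to $M$, and we write $\cF_V$ for $R^0\pr_!S_V$.

\begin{lem*}
The sheaf $\cF_V$ on $D$ is constant. Hence, for a $\Delta_1$-invariant vector
$x\in V$ and a $\Delta_\ga$-invariant linear form $y$ on $V$, we can use
parallel transport to form
\[
\Phi(V,x,y,\ga):C_c^\infty(G(E),\La)\xrightarrow{\ x\ }b_1^*\cF_V\cong
b_\ga^*\cF_V\xrightarrow{\ y\ }C_c^\infty(G(E),\La).
\]
If the $V_j$ are representations of $\wh G\rtimes Q$ and $y=\xi\circ\dot\ga$,
then $\Phi(V,x,y,\ga)$ is the excursion operator attached to $(J,V,x,\xi,\ga)$.
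\end{lem*}

\begin{proof}
This is the usual comparison of Hecke operators with local shtukas
\cite[\S IX.3]{FS}. By passing to summands, we can assume that the $V_j$ are
representations of $\wh G\rtimes Q$. Write $\iota:*\to\Bun_G$ for the trivial
bundle. Then $A=\iota_!\La$ is the extension by zero of the smooth
representation $C_c^\infty(G(E),\La)$. Because $\La$ is torsion, the Hecke
operator $T_V$ is given by pullback, tensor product with $S_V$, and proper
pushforward \cite[\S IX.2]{FS}. So base change and the projection formula
identify $\pr_!S_V$ with the pullback of $\iota^*T_V(A)$ to $D$. Now $T_V(A)$
descends to $\Bun_G\times[*/W^J]$ \cite[Corollary IX.2.3]{FS}, which gives the
first statement. The excursion operator is by definition the composition
\[
A\xrightarrow{\ x\ }T_V(A)\xrightarrow{\ \ga\ }T_V(A)\xrightarrow{\ \xi\ }A.
\]
The identification $b_\ga^*S_V\cong b_1^*S_V$, followed by $\xi$, induces
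$\xi\circ\dot\ga$ on $V$. Thus applying $H^0\iota^*$ and the description of the
action of $\ga$ in \ref{ss:fusion} gives the second statement.
\end{proof}

\subsection{}\label{ss:pseudo}
Write $\cH$ for the Hecke algebra of $(G(E),K)$ over $\cO_L$, which is a free
$\cO_L$-module. Write $\cA_k$ for the $\cO_L$-algebra of functions on
$(\wh G\rtimes Q)^k$ that are invariant under simultaneous conjugation by
$\wh G$. It is finitely generated \cite[Theorem 2]{Ses}. By
\cite[\S\S VIII.3, VIII.4, IX.5]{FS}, each $\ga\in W^k$ gives an
$\cO_L$-algebra homomorphism $f\mapsto z(f,\ga)$ from $\cA_k$ to the center of
$\cH$. These homomorphisms are compatible with substituting words in the
variables, and they have the following properties.
\begin{enumerate}[a)]
\item Suppose that
$f(g_1g_0^{-1},\dots,g_kg_0^{-1})=\xi\big((g_0,\dots,g_k)x\big)$, where $x$ and
$\xi$ are diagonally $\wh G$-invariant in a representation $V$ of
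$(\wh G\rtimes Q)^{k+1}$ and in its dual. Then $z(f,\ga)$ is the value on $1_K$
of the excursion operator attached to $(\{0,\dots,k\},V,x,\xi,(1,\ga))$.
\item If $\sigma$ is irreducible over $\ov\bF_\ell$ or $\ov\bQ_\ell$ and
$\sigma^K\neq0$, then $z(f,\ga)$ acts on $\sigma^K$ by $f(\rho_\sigma(\ga))$. A
semisimple parameter $\rho$ is determined up to conjugacy by the values
$f(\rho(\ga))$ for all $k$, $f$, and $\ga$.
\item There is an open subgroup of wild inertia, normal in $W$, such that
$z(f,\ga)$ only depends on $\ga$ modulo this subgroup, and the parameters in b)
are trivial on it. This subgroup depends on $E$.
\end{enumerate}

\section{Sequences of local fields}\label{s:fields}
In this section, we form the family of fields and its period rings. These
objects are due to Li-Huerta \cite[\S\S2--3]{LH}. We construct them directly as
subrings of products, which lets us check identities one field at a time.

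\subsection{}\label{ss:setup}
Let $(E_i,\pi_i)_{i\in\bN}$ be $p$-adic fields as in the introduction, with
$e_i\to\infty$, and put $(E_\infty,\pi_\infty)=(E',t)$. We use the subscript
$i\in\Nb$ for the associated objects $\cO_i,W_i,F_i,G_i,K_i,\cH_i,\eta_i,z_i$,
and we write $C_i$ for a completed algebraic closure of $E_i$. We discard
finitely many $i$ whenever convenient.

Fix a representative of Deligne's isomorphism for each $i$. For every finite
Galois extension $\widetilde F_\infty/E_\infty$, every $a\geq1$, and all large
$i$, it gives a Galois extension $\widetilde F_i/E_i$ with the same group,
together with a Galois-equivariant isomorphism of $\bF_q[t]/t^a$-algebras
\begin{equation}\label{eq:Deligne}\tag{$\dagger$}
\cO_{\widetilde F_\infty}/t^a\cong\cO_{\widetilde F_i}/\pi_i^a.
\end{equation}
These are compatible as $\widetilde F_\infty$ and $a$ vary
\cite[(2.8), (3.4.1), (3.5)]{Del}.

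We say that a sequence $\ga_i\in W_i$ \emph{converges} to
$\ga_\infty\in W_\infty$ if, for every $\widetilde F_\infty$ and all large $i$,
the elements $\ga_i$ and $\ga_\infty$ have the same degree and the same image in
$\mathrm{Gal}(\widetilde F_\infty/E_\infty)$. Every $\ga_\infty$ is such a
limit.

\subsection{}\label{ss:tilt}
An identification $C_i^\flat=C$ with $t^\sharp=\pi_i$ induces
$\cO_{C_i}/\pi_i^{e_i}=\cO_C/t^{e_i}$.

\begin{lem*}
We can choose these identifications so that, for all $\widetilde F_\infty$ and
$a$, they induce \eqref{eq:Deligne} for large $i$. If $\ga_i\to\ga_\infty$, then
$\ga_i(x)\to\ga_\infty(x)$ for all $x\in C$.
\end{lem*}

\begin{proof}
Start with any $\bF_q$-linear identifications with $t^\sharp=\pi_i$, which exist
by tilting $E_i(\pi_i^{1/p^\infty})$. Write
$\cO_{\widetilde F_\infty}=\cO_\infty[\alpha]$, where $\alpha$ has degree $h$.
For large $i$, the isomorphism \eqref{eq:Deligne} at level $ah$ sends $\alpha$
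to a root of its minimal polynomial in $\cO_{C_i}/\pi_i^{ah}=\cO_C/t^{ah}$. Such
a root is congruent modulo $t^a$ to a conjugate of $\alpha$. After changing the
identification by an element of the Galois group of $E_i$, this conjugate is
$\alpha$ itself. This handles one pair $(\widetilde F_\infty,a)$. To handle all
of them, let the pair run through a cofinal sequence sufficiently slowly with
$i$.

For $x\in\cO_{\widetilde F_\infty}$, the last statement follows from the
equivariance of \eqref{eq:Deligne}. The general case follows, because the
separable closure of $E_\infty$ is dense in $C$ and the $\ga_i$ are isometric
field automorphisms.
\end{proof}

\subsection{}\label{ss:rings}
Write $\BC^\circ$ for the ring of $(x_i)\in\prod_{i\in\Nb}\cO_{C_i}$ such that,
for every $a$ and all large $i$, the images of $x_i$ and $x_\infty$ in
$\cO_{C_i}/\pi_i^a=\cO_C/t^a$ agree. It contains $\pi=(\pi_i)$ and a system of
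$p$-power roots of $\pi$, it is $\pi$-adically complete, and
$\BC^\circ/\pi=\Cont(\Nb,\cO_C/t)$. Therefore $\BC=\BC^\circ[1/\pi]$ is a
perfectoid Tate ring with tilt $\Cont(\Nb,C)$. An element of $\BC$ is a unit as
soon as all its components are nonzero.

Write $\BE$ and $\BF$ for the intersections of $\BC$ with $\prod_iE_i$ and
$\prod_iF_i$. By Lemma \ref{ss:tilt}, the group $Q$ acts on $\BF$, and a basis
of $F_\infty/E_\infty$ lifts to elements $\alpha_k\in\BF$. After discarding
finitely many $i$, the determinant of $(w\alpha_k)_{w\in Q,k}$ is a unit. By
Cramer's rule, the $\alpha_k$ form a basis of $\BF$ over $\BE$, and $\BF$ is a
$Q$-Galois \'etale $\BE$-algebra.

From now on, $G$ denotes the smooth affine group over $\BE$ obtained from
$\Gs_{\BF}$ by descent. Its fibers are the $G_i$. A faithful representation of
$\Gs$ with trivial determinant gives, by restriction of scalars, a closed
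embedding $G\subseteq\SL_h$ over $\BE$.

\subsection{}\label{ss:Kazhdan}
Teichm\"uller expansions give a bijection
$\coprod_{i\in\Nb}E_i\cong\Nb\times E_\infty$. With the product topology, its
continuous sections form the ring $\BE$. Using matrix entries, we obtain a
locally profinite topology on $\bG=\coprod_{i\in\Nb}G_i(E_i)$. The following is
proved in Appendix \ref{s:Kazhdan}.

\begin{prop*}
For all $\phi\in\cH_\infty$, the function on $\bG$ whose restriction to
$G_i(E_i)$ is $\eta_i(\phi)$ is locally constant and compactly supported.
\end{prop*}

\subsection{}\label{ss:period}
Let $S=\Spa(R,R^+)$ be affinoid perfectoid over $\Spa C\times\ul{\Nb}$. In the
ramified Witt vectors $W_{\cO_i}$ of a perfect $\bF_q$-algebra $A$, the $k$-th
Teichm\"uller coefficient of a sum or product is a universal polynomial over
$\bF_q$ in $p$-power roots of the coefficients. For $k<e_i$, this polynomial is
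the same as for $E_\infty$, because $W_{\cO_i}(A)/\pi_i^{e_i}=A[t]/t^{e_i}$
compatibly with Teichm\"uller lifts. So these polynomials assemble into
polynomials over $\Cont(\Nb,\bF_q)$, and they make
\[
\BW(R^\circ)=\Big\{\sum_{k\geq0}[x_k]\pi^k\ \Big|\ x_k\in R^\circ\Big\}
\]
a subring of the product, over the rank-$1$ points of $S$, of the usual rings of
Witt vectors. Put $\BB^b(R)=\BW(R^\circ)[1/\pi,1/[t]]$. It is an $\BE$-algebra
with a Frobenius automorphism $\varphi$, and it is unchanged if we replace $t$
by another pseudouniformizer.

For a rank-$1$ point $s$ and $0<r<1$, the Gauss norm
\[
|x|_{s,r}=\max_k|x_k(s)|r^k
\]
is a multiplicative seminorm \cite[\S1.4]{FF}. It is continuous in $s$, and
$|\varphi(x)|_{s,r^q}=|x|_{s,r}^q$. For a closed interval
$\cI\subseteq(0,1)$, write $\BB_\cI(R)$ for the completion of $\BB^b(R)$ with
respect to $|x|_\cI=\sup_s\max_{r\in\cI}|x|_{s,r}$. The maximum over $r$ is
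attained at an endpoint. When $S$ lies over one point $i\in\Nb$, these are the
usual rings of functions on annuli that define the Fargues--Fontaine curve for
$E_i$.

\subsection{}\label{ss:theta}
A \emph{leg} is a second map $S\to\Spa C$. Write $\varpi\in R$ for the resulting
image of $t$, and put $\zeta=\pi-[\varpi]$. The leg makes $R$ an algebra over
$\BC^\flat$, so we get an untilt $R^\sharp$ over $\BC$ with $\varpi^\sharp=\pi$.
The next lemma applies equally to the translates
$\varphi^k(\zeta)=\pi-[\varpi^{q^k}]$.

\begin{lem*}\hfill
\begin{enumerate}[i)]
\item The element $\zeta$ is a nonzerodivisor in $\BB_\cI(R)$, and it is a unit
if $|\varpi|$ takes no value in $\cI$. If two legs satisfy
$|\varpi|\neq|\varpi'|$ everywhere, then $\zeta-\zeta'$ is a unit.
\item If $|\varpi|$ takes all its values in $\cI$, then
$\BB^b(R)/\zeta=\BB_\cI(R)/\zeta=R^\sharp$.
\end{enumerate}
\end{lem*}

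\begin{proof}
Multiplicativity gives $|\zeta x|_{s,r}\geq r|x|_{s,r}$, and the inverses in
part i) are geometric series. For part ii), the map
$\theta(\sum_k[x_k]\pi^k)=\sum_kx_k^\sharp\pi^k$ is a homomorphism
$\BW(R^\circ)\to R^{\sharp\circ}$, since it is so at every point. It is
surjective, because $R^{\sharp\circ}/\pi=R^\circ/\varpi$. If $\theta(x)=0$, then
$\varpi$ divides $x_0$, so $x=-[x_0/\varpi]\zeta+\pi x'$ with $\theta(x')=0$.
Iterating shows that $\zeta$ divides $x$. Hence
\[
0\to\BB^b(R)\xrightarrow{\ \zeta\ }\BB^b(R)\xrightarrow{\ \theta\ }R^\sharp\to0
\]
is exact. For the norm $|\cdot|_\cI$, the first map is strict by the inequality
above. The second is bounded, and it is open because the bounded subring
$\BW(R^\circ)$ maps onto $R^{\sharp\circ}$. So the sequence stays exact after
completion.
\end{proof}

Write $\BB^+_\dR(R)$ for the common $\zeta$-adic completion of $\BB^b(R)$ and
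the rings $\BB_\cI(R)$ in part ii). Since $\BF$ is \'etale over $\BE$, the map
$\BF\to R^\sharp$ lifts uniquely to $\BB_\dR^+(R)$. This identifies $G$ with
$\Gs$ over $\BB^+_\dR(R)$.

\section{Modifications}\label{s:modifications}
In this section, we put the spaces $\Gr_D$ and $M$ into families. We prove that
the first is separated and that the second is locally compact.

\subsection{}\label{ss:Gr}
Write $\Om$ for the Stone--\v Cech compactification of $\bN$. The natural map
$\Om\to\Nb$ sends every point of $\Om-\bN$ to $\infty$. For $\om\in\Om$, write
$E_\om$ for the field indexed by its image. Put
\[
Z=\Spa C\times\ul\Om\qquad\text{and}\qquad D_\Om=D\times\ul\Om.
\]
The space $Z$ is strictly totally disconnected, and \'etale sheaves on $Z$ are
the same as sheaves on $\Om$.

An affinoid perfectoid $S$ over $D_\Om$ has legs indexed by $J$, and hence
elements $\zeta_j$. A \emph{$G$-bundle} over $S$ is a compatible family of
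$G$-torsors on the schemes $\Spec\BB_\cI(R)$, along with an isomorphism to its
Frobenius pullback. A \emph{modification} is a Frobenius-equivariant isomorphism
between two $G$-bundles, defined after inverting all the $\varphi^k(\zeta_j)$.
For a given $\cI$, only finitely many of these are nonunits.

Write $\BGr_D\to D_\Om$ for the v-sheafification of the functor of modifications
of the trivial bundle. It is small, as are the sheaves defined below, by the
argument of \cite[Proposition III.1.3]{FS}. Over one point $\om$, we have just
recalled the usual description of bundles on the Fargues--Fontaine curve
\cite[\S19.5]{SW}, so the fiber of $\BGr_D$ at $\om$ is the space $\Gr_D$ for
$E_\om$.

Over $Z$, use the structure map as a leg. Write $LG$, $L^+G$, and $L^aG$ for the
v-sheaves of points of $\Gs$ over $\BB_\dR^+[1/\zeta]$, $\BB_\dR^+$, and
$\BB^+_\dR/\zeta^a$. Thus $L^1G$ is the diamond of $\Gs$ over $\BC$, pulled back
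to $Z$, and the kernel of $L^{a+1}G\to L^aG$ is a vector group. So $L^aG\to Z$
is smooth \cite[Proposition 24.4]{Sch}, and torsors under $L^aG$ or $L^+G$ are
trivial over strictly totally disconnected spaces, as in the proof of
\cite[Proposition VI.1.7]{FS}.

The translates of one $\zeta_j$ are pairwise comaximal by Lemma
\ref{ss:theta}.i). Beauville--Laszlo gluing holds for torsors under a flat
affine group along any nonzerodivisor \cite[Lemma 2.2.11]{BC}. Hence modifying a
$G$-bundle at the $j$-th leg alone is the same as modifying its restriction to
the corresponding ring $\BB_\dR^+(R)$. In particular, $\BGr=b_1^*\BGr_D$ equals
$LG/L^+G$. Write $\BHck$ for $[L^+G\backslash\BGr]$.

\subsection{}\label{ss:separated}
We begin with the affine Grassmannian.

\begin{lem*}
The map $\BGr_D\to D_\Om$ is separated.
\end{lem*}

\begin{proof}
Let $\cE$ and $\cE'$ be two modifications of the trivial bundle over $S$. We
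must show that the locus where they agree is closed. Locally on $S$, there is an
$r$ such that each $|\varpi_j|^{q^k}$ is either everywhere less than $r$ or
everywhere greater than $r$. It suffices to use the cofinal intervals
$\cI=[r^{q^a},r^{q^{-a}}]$. For such an interval, each $\varphi^k(\zeta_j)$ is
either a unit or as in Lemma \ref{ss:theta}.ii).

The scheme $\mathrm{Isom}(\cE,\cE')$ is affine and finitely presented over
$\BB_\cI(R)$, and it has a given point away from the legs. The modifications
agree over $S'\to S$ if and only if, for all $\cI$, the coordinates of this
point lie in $\BB_\cI(R')$. Each coordinate has the form
$x/(\zeta^{(1)}\cdots\zeta^{(k)})$, where the factors are as in Lemma
\ref{ss:theta}.ii). By that lemma, $\zeta^{(1)}$ divides $x$ over $S'$ if and
only if $S'$ maps to the vanishing locus of $\theta(x)\in R^\sharp$. This is a
closed affinoid perfectoid subspace \cite[\S5]{Sch}. We restrict to it, cancel
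$\zeta^{(1)}$, and continue. Intersecting over all coordinates and all $\cI$
gives the result.
\end{proof}

\subsection{}\label{ss:Montel}
Next, we turn to $M$. Fix $c\geq1$. Put $r_0=1/q$ and
$\cI_a=[r_0^{q^a},r_0^{q^{-a}}]$, and write
\[
\psi_a=\prod_{j\in J}\ \prod_{|k|\leq k_a}\varphi^k(\zeta_j)^c,
\]
where $k_a$ is increasing and so large that all other translates are units in
$\BB_{\cI_a}$. Write $\pr:\BM\to D_\Om$ for the v-sheafification of the functor
of modifications $g$ from the trivial bundle to itself such that, for all $a$,
the matrix $\psi_ag$ has entries in $\BB_{\cI_a}(R)$. Its fiber at $\om$ is the
closed subspace of $M$ where the poles are bounded by $c$ times the sum of the
legs.

Gauss norms extend to the entries of $g$ by multiplicativity. The maximum of
their norms at radius $r_0$ defines a continuous function $\|g\|$ on $|\BM|$.
For $\beta\geq1$, write $\BM_{<\beta}\subseteq\BM_{\leq\beta}$ for the open and
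closed subsheaves that it defines.

\begin{prop*}
The map $\BM_{\leq\beta}\to D_\Om$ is quasicompact and separated. The preimage
in $\BM$ of the unit section of $\BGr_D$ is $\ul\bG\times_{\ul{\Nb}}D_\Om$.
\end{prop*}

\begin{proof}
An element $x\in\BB_\cI(R)$ vanishes over $S'\to S$ if and only if the
continuous function $s\mapsto\max_{r\in\cI}|x|_{s,r}$ vanishes on $S'$. So $\BM$
is separated over $D_\Om$.

Let $g$ be a point of $\BM_{\leq\beta}$ over an algebraically closed field $C'$,
and let $x$ be an entry of $\psi_{a+1}g$. Write $\cI_{a+1}=[r_1,r_2]$. Since
$\varphi(g)=g$, the norms of $g$ at $r_1$ and $r_2$ are at most
$\beta'=\beta^{q^{a+1}}$. The norms of $\psi_{a+1}$ are at most $1$. Hence $x$
is a limit in $\BB_{\cI_{a+1}}(C')$ of sums $\sum_k[x_k]\pi^k$ with
\[
|x_k|\leq\beta'\min(r_1^{-k},r_2^{-k}).
\]
As $\cI_a$ lies in the interior of $\cI_{a+1}$, the $\cI_a$-norms of the terms
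decay geometrically in $|k|$. So for every $\epsilon>0$, the element $x$ is
within $\epsilon$ in $\BB_{\cI_a}(C')$ of a sum
\begin{equation}\label{eq:approx}\tag{$\ddagger$}
\sum_{|k|\leq N}[x_k]\pi^k\qquad\text{with }|x_k|\leq N,
\end{equation}
where $N$ depends only on $\beta$, $a$, and $\epsilon$.

Now choose a set of geometric points
$g_\alpha:\Spa(C_\alpha,C_\alpha^+)\to\BM_{\leq\beta}$ whose images cover
$|\BM_{\leq\beta}|$. Put $R^+=\prod_\alpha C_\alpha^+$ and $R=R^+[1/t]$. Then
$S=\Spa(R,R^+)$ is affinoid perfectoid, and it maps to the affinoid $D_\Om$. The
spectral norm of $R$ is the supremum over $\alpha$, so $\BB_\cI(R)$ embeds
isometrically in the ring of bounded families in
$\prod_\alpha\BB_\cI(C_\alpha)$. Because $N$ is independent of $\alpha$, the
approximations \eqref{eq:approx} assemble into elements of $\BB^b(R)$. Letting
$\epsilon\to0$ shows that $(\psi_{a+1}g_\alpha)_\alpha$ has entries in
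$\BB_{\cI_a}(R)$, where $\psi_{a+1}/\psi_a$ is a unit. Compatibility in $a$,
Frobenius invariance, the equations of $G$, and the bound by $\beta$ can all be
checked at each $\alpha$. We thus get a map $S\to\BM_{\leq\beta}$ that is
surjective on points. It is qcqs because $\BM$ is separated, so it is surjective
by (E1). Hence $\BM_{\leq\beta}$ is quasicompact.

Finally, Teichm\"uller expansions define a map from
$\ul\bG\times_{\ul{\Nb}}D_\Om$ to the locus in $\BM$ where $g$ has no poles. It
is qcqs, since $\|g\|\leq\beta$ defines a compact subset of $\bG$. It is
bijective on geometric points, since the global functions on the
Fargues--Fontaine curve for $E_\om$ are the constants
\cite[Proposition II.2.5]{FS}. We conclude by (E1).
\end{proof}

\subsection{}\label{ss:shriek}
Let $A$ be a bounded below complex on $\BM$. Write $A_\beta$ for the extension
by zero of $A$ from $\BM_{<\beta}$ to $\BM_{\leq\beta}$, and define
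\[
R^0\pr_!A=\varinjlim_\beta R^0(\pr|_{\BM_{\leq\beta}})_*A_\beta.
\]
By Proposition \ref{ss:Montel} and (E2), this commutes with every base change.
On each fiber over $\Om$, it is the usual $R^0\pr_!$, because there
$\BM_{\leq\beta}$ is a locally spatial diamond that is quasicompact and
partially proper, hence proper, over $D$.

The same proposition shows that $R^0\pr_!\delta$ is pulled back from a sheaf
$\cC$ on $\Om$ with stalks $C_c^\infty(G(E_\om),\La)$. Every element of
$C_c^\infty(\bG,\La)$ defines a global section of $\cC$.

\section{Limits of Satake sheaves}\label{s:limits}
In this section, we push the sheaves $S_V$ forward from $\bN$ to $\Om$, and we
prove that every fiber of the result is a Satake sheaf. Only one leg is
involved, and the only geometry used is that of $\bP^1$-bundles.

\subsection{}\label{ss:saturated}
For a small v-stack $Y$ over $Z$, write $u:\coprod_{i\in\bN}Y_i\to Y$ for the
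open embedding.

\begin{defn*}
A complex $A$ on $Y$ is \emph{saturated} if $A\to u_*u^*A$ is an isomorphism.
\end{defn*}

If $A$ is saturated and $A'$ is arbitrary, then every sequence of morphisms
$A'_i\to A_i$ extends uniquely to a morphism $A'\to A$. Being saturated is local
on $\Om$, and it is preserved by cones and pushforwards. By (E3), it is
preserved by smooth pullback, and it can be checked after a surjective smooth
pullback.

Every finite constant sheaf on $Z$ is saturated, since a map from a subset of
$\bN$ to a finite set extends uniquely to a continuous map on its closure in
$\Om$. Consequently, if $X\to Z$ is smooth, then the pushforward of a finite
constant sheaf along any map $X\to Y$ over $Z$ is saturated. This applies to
$\delta$.

\subsection{}\label{ss:Demazure}
Let $\Iw\subseteq L^+G$ be the preimage of the Borel subgroup, and put
$\BFl=LG/\Iw$. By a \emph{bundle}, we mean a map that becomes a product, with
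the diamond of the indicated smooth variety, over every strictly totally
disconnected space. Bundles are smooth
\cite[Propositions 13.4, 23.15, 24.4]{Sch}. By \ref{ss:Gr}, the map
$\BFl\to\BGr$ is a bundle in flag varieties, so $\BFl$ is separated over $Z$.

At a geometric point, $\BB^+_\dR$ is a complete discrete valuation ring, so we
have the Bruhat decomposition indexed by the extended affine Weyl group
\cite{IM}. Closed subsheaves are determined by their geometric points. Together
with (E1), this lets us carry over the usual constructions as follows.

Let $s$ be a simple affine reflection. Its affine root gives a homomorphism
$\SL_2\to\Gs$ over $\bZ[\zeta^{\pm1}]$, and hence a map $L^+\SL_2\to LG$. The
preimage of $\Iw$ is the Iwahori subgroup of $L^+\SL_2$, so we get an injection
$\bP^1\to\BFl$. It is a closed embedding, as $\bP^1$ is proper and $\BFl$ is
separated. Its image is $\Iw$-stable, so we can form the closed subsheaf
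\[
Y_s=LG\times^{\Iw}\bP^1\subseteq\BFl\times_Z\BFl.
\]
This subsheaf is symmetric. Hence both projections $\pr_1,\pr_2:Y_s\to\BFl$ are
$\bP^1$-bundles. Their structure group $\Iw$ has connected fibers, so after
trivializing the Tate twist, their top direct image is constant and their
dualizing complex is $\La[2]$.

Let $w=vs_1\cdots s_l$ be a reduced expression, where $v$ has length zero and
$l=l(w)$. Write $X_w$ for the space of tuples $(y_0,\dots,y_l)$ in $\BFl$ with
$y_0=v$ and $(y_{k-1},y_k)\in Y_{s_k}$. It is a tower of $\bP^1$-bundles over
$Z$. The last coordinate gives a map $m_w:X_w\to\BFl$, which is proper and
representable in spatial diamonds because $\BFl$ is separated. Write
$\BFl_{\leq w}$ for its closed image, and put
$\BFl_w=\BFl_{\leq w}-\bigcup_{w'<w}\BFl_{\leq w'}$. The preimage of $\BFl_w$ is
the locus where $y_{k-1}\neq y_k$ for all $k$, and it maps isomorphically onto
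$\BFl_w$ by (E1). So the cell $\BFl_w$ is a tower of $\bA^1$-bundles over $Z$.
Write $\bF_w$ for the extension by zero of the constant sheaf $\bF$ on $\BFl_w$.

Taking images in $\BGr$ gives $L^+G$-stable closed subsheaves $\BGr_{\leq\mu}$,
which are qcqs over $Z$, and their open cells $\BGr_\mu$.

\subsection{}\label{ss:cellular}
We call a complex on $\Om$ \emph{finite} if it is locally constant with finite
total cohomology.

\begin{defn*}
A complex on $\BFl$ is \emph{cellular} if it is supported on finitely many
cells, and its restriction to each cell is the pullback of a finite complex on
$\Om$.
\end{defn*}

Pullback along an $\bA^1$-bundle is fully faithful. So the cellular complexes
are those that, locally on $\Om$, are finite iterated extensions of shifts of
the $\bF_w$. We use the same terminology on a single fiber. Write
$h:\BFl\to Z$ for the structure map.

\begin{prop*}
Let $A$ and $A'$ be cellular.
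\begin{enumerate}[i)]
\item The complex $A$ is saturated, and $h_*A$ is finite.
\item If $\La=\bF$, then $h_*\sHom(A,A')$ is finite, and its stalk at $\om$ is
$R\Hom(A_\om,A'_\om)$.
\end{enumerate}
\end{prop*}

\begin{proof}
We first show that $m_{w*}\bF$ is cellular. It is obtained from $\bF_v$ by
applying the functors $\pr_{2*}\pr_1^*$ attached to $s_1,\dots,s_l$. Suppose
that $w'<w's$, and put $U=\BFl_{w'}\cup\BFl_{w's}$. Then
$\pr_1^{-1}(U)=\pr_2^{-1}(U)$, and its closed subsheaf $\pr_1^{-1}(\BFl_{w'})$
maps isomorphically to $U$ under $\pr_2$, by (E1). Hence $\pr_{2*}\pr_1^*$ sends
$\bF_{w'}$ to $\bF_U$ and $\bF_{w's}$ to $\bF_U[-2]$. So it preserves cellular
complexes, as claimed.

The cone of $\bF_w\to m_{w*}\bF$ is now cellular and supported on smaller cells.
By induction, every cellular complex is, locally on $\Om$, an iterated extension
of shifts of the $m_{w*}\bF$. These are saturated by \ref{ss:saturated}. Since
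also $h_*\bF_w=\bF[-2l(w)]$, part i) follows.

For part ii), we can assume that $A'=m_{w*}\bF$. Poincar\'e duality on $X_w$ and
the projection formula give
\[
h_*\sHom(A,m_{w*}\bF)=\sHom\big(h_*(A\otimes m_{w*}\bF),\bF\big)[-2l(w)],
\]
compatibly with the same formula on each fiber. The tensor product is cellular,
so its pushforward is finite by part i). The dual of a finite complex is finite
and commutes with taking stalks.
\end{proof}

\subsection{}\label{ss:IC}
In this subsection, assume that $\La=\bF$. On one fiber, the usual description
of perverse sheaves applies to the cells of $\BFl$. Namely, let $A$ be the
pullback of a bounded complex with bounded support and finite stalks on $\Hck$,
shifted by the dimension of the flag variety. The original complex is perverse
if and only if, for all $w$, the stalk of $A$ on the cell $w$ lies in degrees
$\leq-l(w)$, and $R\Hom(\bF_w,A)$ lies in degrees $\geq-l(w)$. The shifted
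pullback of $\IC_\mu$ is the unique cellular complex supported over
$\Gr_{\leq\mu}$ that equals $\bF[l(w)]$ on the open cell $w$ and satisfies these
inequalities strictly on the other cells.

By Proposition \ref{ss:cellular}.ii), for a cellular complex on the whole
family, each of these conditions holds on an open and closed subset of $\Om$.

\begin{lem*}
For each $\mu$, the graded dimensions of the stalks of $\IC_\mu$ for $E_i$ take
finitely many values as $i$ varies.
\end{lem*}

\begin{proof}
Let $\om\in\Om$. The pullback of $\IC_\mu$ to the fiber of $\BFl$ at $\om$ is
built from the $\bF_w$ by finitely many shifts and cones. By Proposition
\ref{ss:cellular}.ii), the morphisms involved extend to a neighborhood of $\om$.
This gives a cellular extension, whose fibers near $\om$ are again pullbacks of
$\IC_\mu$. So the dimensions in question are locally constant on the compact
space $\Om$.
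\end{proof}

\subsection{}\label{ss:limit}
For $V\in\Rep\wh G$, write $S_{V,i}$ for its Satake sheaf for the field $E_i$,
and define a complex on $\BHck$ by
\[
\BS_V=u_*\big((S_{V,i})_{i\in\bN}\big).
\]

\begin{thm*}
The pullback of $\BS_V$ to $\BFl$ is cellular, and its pullback to $\BGr$ is
saturated. For every $\om\in\Om$, its fiber at $\om$ lies in the Satake category
for $E_\om$.
\end{thm*}

\begin{proof}
Write $\bF_\mu$ for the extension by zero to $\BHck$ of the constant sheaf $\bF$
on $[L^+G\backslash\BGr_\mu]$. We claim that $\bF_\mu$ is saturated. For some
$a$ depending only on $\mu$, the action of $L^+G$ on $\BGr_{\leq\mu}$ factors
through $L^aG$. Indeed, this holds on geometric points
\cite[Proposition VI.2.8]{FS}, and $\BGr$ is separated. The kernel of
$L^+G\to L^aG$ has a complete filtration by vector groups, and dividing by such
a group acting trivially does not change the derived category
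\cite[Proposition VI.4.1]{FS}. So we can work on
$[L^aG\backslash\BGr_{\leq\mu}]$. This stack is smoothly covered by the preimage
of $\BGr_{\leq\mu}$ in $\BFl$, where $\bF_\mu$ becomes cellular. The claim
follows from Proposition \ref{ss:cellular}.i).

By \ref{ss:Satake}.b), each $S_{V,i}$ is an iterated extension of the
$\bF$-linear sheaves $\IC_\mu$, where the list of $\mu$ depends only on $V$. By
\ref{ss:Satake}.a), it is also an iterated extension of shifts of the $\bF_\mu$,
and by Lemma \ref{ss:IC}, only finitely many lists of such shifts are needed as
$i$ varies. Partition $\bN$ according to the list, which partitions $\Om$ into
finitely many open and closed subsets. On each of them, the claim shows that
$\BS_V$ is an iterated extension of shifts of the $\bF_\mu$. So its pullback to
$\BFl$ is cellular, and hence saturated. As $\BFl\to\BGr$ is smooth and
surjective, the first statement follows.

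The stalks of $\BS_V$ along each cell are thus locally constant on $\Om$. They
are perfect over the dense subset $\bN$, so they are perfect everywhere. Then
$\BS_V\otimes_\La\bF$ is also cellular on $\BFl$. Its fibers over $\bN$ are
perverse, so all its fibers are perverse by \ref{ss:IC}. We conclude by
\ref{ss:Satake}.a).
\end{proof}

\section{Convergence of excursion operators}\label{s:final}
In this section, we identify the fibers of $\BS_V$ and interpolate the operators
$\Phi$ over $\Om$. We then deduce Theorem A and Theorem B.

\subsection{}\label{ss:transport}
We start with the continuity of parallel transport.

\begin{lem*}
Let $\cF$ be an \'etale sheaf on $D_\Om$ whose restriction to each
$D\times\{\om\}$ is constant, and let $b,b'$ be sections of $D_\Om\to Z$. Then
fiberwise parallel transport defines an isomorphism of sheaves
$b^*\cF\cong b'^*\cF$.
\end{lem*}

\begin{proof}
By (E2), the pushforward of $\cF$ to $Z$ has stalks $H^0(D\times\{\om\},\cF)$.
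Since $D$ is connected, it maps isomorphically to both $b^*\cF$ and $b'^*\cF$.
\end{proof}

The points $b_1$ and $b_*$ give constant sections. Let $\ga=(\ga_i)_{i\in\Nb}$,
where $\ga_i\in W_i^J$ converges to $\ga_\infty$. After discarding finitely many
$i$, the tuple $\dot\ga=\dot\ga_i$ and the map $\Delta_\ga$ are independent of
$i$. By Lemma \ref{ss:tilt}, each component of $\ga$ defines a continuous
homomorphism $C\to\Cont(\Nb,C)$. Hence the points $b_{\ga_i}$ extend to a
section $b_\ga$ of $D_\Om\to Z$, which equals $b_{\ga_\infty}$ over $\Om-\bN$.

\subsection{}\label{ss:extend}
Let $V\in\Rep\wh G$. By the proof of Theorem \ref{ss:limit}, the complex $\BS_V$
is locally built from the $\bF_\mu$, and each $\BGr_\mu$ is paved by isomorphic
images of cells $\BFl_w$. So the relative total cohomology $H(\BS_V)$ is a
locally constant sheaf of finite graded modules on $\Om$. Its identification
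with $V$ over $\bN$ therefore extends uniquely over $\Om$. By
\ref{ss:Satake}.b), the fiber of $\BS_V$ at $\om$ is $S_{V^\om}$, where $V^\om$
is a representation of $\wh G$ on the same graded module as $V$. For $i\in\bN$,
we have $V^i=V$.

Now let $V=\boxtimes_jV_j$. As in \ref{ss:fusion}, consider chains of
modifications over $D_\Om$, with $j$-th step in a finite union of Schubert
varieties supporting $\BS_{V_j}$. By \ref{ss:Gr}, the v-sheaf of such chains is
a tower of v-locally trivial fibrations with qcqs fibers. So it is qcqs over
$D_\Om$, and by Lemma \ref{ss:separated}, it is qcqs over $\BGr_D$. Write
$\BS_V$ for the pushforward of $\bigotimes_jp_j^*\BS_{V_j}$ to $\BGr_D$. By
(E2), its fiber at $\om$ is $S_{V^\om}$, where $V^\om=\boxtimes_jV_j^\om$, and
$H(\BS_V)$ commutes with base change.

Along $b_*$, all translates of the legs are comaximal by Lemma
\ref{ss:theta}.i), so the space of chains is a product. The K\"unneth map
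identifies $b_*^*H(\BS_V)$ with the constant sheaf $V$, since it does so on each
fiber. By \ref{ss:fusion}.a) and Lemma \ref{ss:transport}, the same then holds
for $b_\ga^*H(\BS_V)$. On every fiber, this is the identification of
\ref{ss:fusion}.a).

\begin{lem*}
Let $\om\in\Om$.
\begin{enumerate}[i)]
\item A morphism $V\to V'$ in $\Rep\wh G$ induces a morphism
$\BS_V\to\BS_{V'}$, whose fiber at $\om$ is given by the same linear map
$V^\om\to V'^\om$.
\item The isomorphisms of \ref{ss:fusion}.b) assemble into an isomorphism
$b_1^*\BS_V\cong\BS_{\otimes V_j}$, and
$\bigotimes_jV_j^\om=(\bigotimes_jV_j)^\om$.
\item A $\Delta_\ga$-invariant linear form $y$ on $V=\boxtimes_jV_j$ is also
$\Delta_\ga$-invariant on $V^\om$, and the resulting morphisms of
\ref{ss:fusion}.c) assemble into a morphism $b_\ga^*\BS_V\to\delta$.
\end{enumerate}
\end{lem*}

\begin{proof}
In each case, we are given the morphism over $\bN$, and its target is saturated.
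So it extends uniquely. Applying $H$ gives a map of constant sheaves on $\Om$,
and this is one fixed linear map over $\bN$, hence over all of $\Om$. Now apply
\ref{ss:Satake} and \ref{ss:fusion} for the field $E_\om$. In part ii), the
linear map is the identity, so the extension is an isomorphism on every fiber.
\end{proof}

\subsection{}\label{ss:inner}
These properties determine $V^\om$ well enough for our purposes.

\begin{prop*}
Let $\om\in\Om$. There are a faithfully flat $\La$-algebra $\La'$ and an element
$\tau\in\wh T(\La')^Q$ such that, for all $V\in\Rep\wh G$, the representation
$V^\om\otimes\La'$ is the composition of $V\otimes\La'$ with $\Ad(\tau)$.
\end{prop*}

\begin{proof}
We can assume that $\om\notin\bN$. By parts i) and ii) of Lemma
\ref{ss:extend}, the assignment $V\mapsto V^\om$ is a tensor functor that
commutes with the forgetful functor. Tannaka duality gives an endomorphism
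$\vartheta$ of $\wh G_\La$ with $V^\om=V\circ\vartheta$. The grading is
preserved, so $\vartheta$ fixes $2\rho_G$ and maps its centralizer $\wh T$ to
itself.

Let $V$ be the Weyl module of highest weight $\mu$. Then $\BS_V$ is supported on
$\BGr_{\leq\mu}$, so the weights of $V^\om$ are $\leq\mu$. Among these, only
$\mu$ has degree $\langle2\rho_G,\mu\rangle$. Hence the highest weight line of
$V$ still has weight $\mu$ in $V^\om$. As $\mu$ varies, we see that $\vartheta$
is the identity on $\wh T$.

Over $\ov\bF$, the reduced neutral component of $\ker\vartheta$ is a normal
reductive subgroup that meets $\wh T$ trivially, so it is trivial. Thus
$\vartheta_{\ov\bF}$ is an isogeny that induces the identity on the root datum,
and hence an isomorphism. So $\vartheta$ is an automorphism that fixes $\wh T$
pointwise, and it equals $\Ad(\tau_{\mathrm{ad}})$ for a unique
$\tau_{\mathrm{ad}}\in\wh T_{\mathrm{ad}}(\La)$ \cite[\S\S6.1, 7.1]{Con}.

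Next, we show that $Q$ fixes $\tau_{\mathrm{ad}}$. Let $w=(w_i)$ be a convergent
sequence with any given image $\ov w\in Q$, and put $\chi=\Ad(\dot w)$. Take
$\ga=(1,w)$ and $V=U^\vee\boxtimes(U\circ\chi)$, where $U$ is faithful. The
evaluation form on $V$ is $\Delta_\ga$-invariant. By Lemma \ref{ss:extend}.iii),
it is also invariant on $V^\om$, which says that
$\vartheta=\chi\vartheta\chi^{-1}$. This means that
$\ov w(\tau_{\mathrm{ad}})=\tau_{\mathrm{ad}}$.

Finally, $Q$ permutes a basis of $X^*(\wh T_{\mathrm{ad}})$, so the coinvariants
$X^*(\wh T_{\mathrm{ad}})_Q$ are torsion-free and inject into $X^*(\wh T)_Q$.
Hence $\wh T^Q\to\wh T_{\mathrm{ad}}^Q$ is faithfully flat, and we take
$\Spec\La'$ to be its fiber over $\tau_{\mathrm{ad}}$.
\end{proof}

\subsection{}\label{ss:convergence}
We can now prove that excursion operators converge.

\begin{thm*}
Let $f\in\cA_k[1/\ell]$, let $\ga_i\in W_i^k$ converge to $\ga_\infty$, and let
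$m\geq1$. For all large $i$, we have
\[
z_i(f,\ga_i)-\eta_i\big(z_\infty(f,\ga_\infty)\big)\in\lambda^m\cH_i.
\]
\end{thm*}

\begin{proof}
The $f$ that satisfy the statement for all $m$ form an $L$-vector space. After
enlarging $L$, every representation of $(\wh G\rtimes Q)^{k+1}$ over $L$ is a
direct sum of external tensor products. So we can assume that $f$ is as in
\ref{ss:pseudo}.a), with $V=\boxtimes_jV_j$, $x$, and $\xi$ defined over
$\cO_L$. Reduce these modulo $\lambda^m$, replace $\ga_i$ by $(1,\ga_i)$, and
put $y=\xi\circ\dot\ga$.

The order of the poles of a modification is bounded in terms of its relative
position and the weights of $G\subseteq\SL_h$. So we can choose $c$ in
\ref{ss:Montel} such that, for all $\om$, the pullback of $S_{V^\om}$ to $M$ is
supported on the fiber of $\BM$. By \ref{ss:shriek}, the sheaf
$\cF=R^0\pr_!\BS_V$ on $D_\Om$ has fibers $\cF_{V^\om}$, and these are constant
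by Lemma \ref{ss:formula}. Lemma \ref{ss:extend} and Lemma \ref{ss:transport}
now give a morphism of sheaves on $\Om$
\[
\Psi:\cC\xrightarrow{\ x\ }b_1^*\cF\cong b_\ga^*\cF\xrightarrow{\ y\ }\cC,
\]
whose stalk at $\om$ is the operator $\Phi(V^\om,x,y,\ga_\om)$ for $E_\om$.

Let $\tau$ be as in Proposition \ref{ss:inner}. Over $\La'$, the action of
$\Delta_1(\tau)$ is an isomorphism $V\to V^\om$. Since $\tau$ commutes with the
components of $\dot\ga$, we have $\Delta_1(\tau)=\Delta_\ga(\tau)$, so this
isomorphism fixes both $x$ and $y$. By faithful flatness, it follows that
$\Psi_\om=\Phi(V,x,y,\ga_\om)$. By Lemma \ref{ss:formula}, this is the excursion
operator for $E_\om$.

By Proposition \ref{ss:Kazhdan}, the families $(1_{K_i})$ and
$(\eta_i(z_\infty(f,\ga_\infty)))$ define global sections $\phi$ and $\phi'$ of
$\cC$. By \ref{ss:pseudo}.a), the section $\Psi(\phi)-\phi'$ vanishes at every
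point of $\Om-\bN$, and its stalk at $i\in\bN$ is the difference in the
statement, modulo $\lambda^m$. Its support is a compact subset of the discrete
space $\bN$, and is therefore finite.
\end{proof}

\subsection{}\label{ss:ramification}
The rest of the proof is algebra. By a \emph{parameter of level $K_i$}, we mean
$\rho_\sigma$ for an irreducible representation $\sigma$ of $G_i(E_i)$, over
$\ov\bF_\ell$ or $\ov\bQ_\ell$, with $\sigma^{K_i}\neq0$. Fix a faithful
representation $U$ of $\wh G\rtimes Q$ over $\cO_L$, of rank $r$.

Let $P$ be an open subgroup of wild inertia that is normal in $W_\infty$. It
contains $I_\infty^d$ for some $d\geq1$. When $e_i\geq d$, write
$P_i\subseteq W_i$ for the corresponding subgroup. It lies in wild inertia and
contains $I_i^d$, and we have $W_i/P_i=W_\infty/P$.

\begin{prop*}
There is a $P$ such that, for $i=\infty$ and all large $i$, every parameter of
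level $K_i$ is trivial on $P_i$.
\end{prop*}

\begin{proof}
For $i=\infty$, every small enough $P$ works by \ref{ss:pseudo}.c). Suppose that
no $P$ works for all large $i$. By shrinking $P$ and passing to a subsequence,
we find elements $\ga_i\to1$ of wild inertia such that, for each $i$, some
parameter of level $K_i$ is nontrivial on $\ga_i$.

Write $\mathcal Z_i$ for the center of $\cH_i$. Applying $z_i(-,\ga_i)$ to the
coefficients of $\det(X-g\mid U)$ gives a monic polynomial
$c_i\in\mathcal Z_i[X]$ of degree $r$. By Theorem \ref{ss:convergence}, we have
$c_i\equiv(X-1)^r$ modulo $\lambda$ for large $i$. Fix such an $i$. The
polynomial $\det(X-g)$ divides $\det(X^{p^a}-g^{p^a})$, so \ref{ss:pseudo}.c)
shows that $c_i$ divides $(X^{p^a}-1)^r$ for some $a$.

In the ring $(\mathcal Z_i/\lambda^m)[X]/c_i$, the element $X-1$ is nilpotent.
Since $p$ is a unit there, so is $(X^{p^a}-1)/(X-1)$, and hence $(X-1)^r=0$.
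Thus $c_i\equiv(X-1)^r$ modulo $\lambda^m$ for all $m$, so $c_i=(X-1)^r$. By
\ref{ss:pseudo}.b), every parameter of level $K_i$ sends $\ga_i$ to a unipotent
element of $\mathrm{GL}(U)$. This element has $p$-power order, so it is trivial.
This is a contradiction.
\end{proof}

\subsection{}\label{ss:compare}
Fix $P$ as in Proposition \ref{ss:ramification}. For large $i$, we view
parameters of level $K_i$ as homomorphisms from $W_\infty/P$.

\begin{prop*}
For all large $i$, the following holds for all corresponding representations
$\sigma_i$ and $\sigma_\infty$.
\begin{enumerate}[i)]
\item Over $\ov\bF_\ell$, their parameters are conjugate.
\item Over $\ov\bQ_\ell$, the restrictions of their parameters to inertia are
conjugate.
\end{enumerate}
\end{prop*}

\begin{proof}
For part i), let $\ga_\infty\in W_\infty^k$ topologically generate $W_\infty/P$,
and choose $\ga_i\to\ga_\infty$ with the same images in $W_i/P_i=W_\infty/P$.
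Apply Theorem \ref{ss:convergence} with $m=1$ to finitely many generators of
$\cA_k$. By \ref{ss:pseudo}.b), for large $i$ we get
\[
f(\rho_{\sigma_i}(\ga_i))=f(\rho_{\sigma_\infty}(\ga_\infty))
\]
for all $f\in\cA_k$ and all corresponding pairs. The same equality follows for
all tuples of words in the generators, and then for all tuples in $W_\infty/P$
by continuity. So the parameters are conjugate by \ref{ss:pseudo}.b).

For part ii), consider semisimple parameters $\rho$ over $\ov\bQ_\ell$ that are
trivial on $P$. The image of inertia in $W_\infty/P$ has an open procyclic
subgroup that is normal in $W_\infty/P$, with a topological generator $w$ that
is conjugate to $w^q$. So the $q$-th power map permutes the eigenvalues of
$\rho(w)$ on $U$, and $w^{q^{r!}-1}$ acts unipotently. It topologically
generates a normal subgroup, and $U\circ\rho$ is semisimple, so it acts
trivially. Hence the restrictions of all such $\rho$ to inertia factor through
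one finite group.

In characteristic zero, the homomorphisms from a finite group to
$\wh G\rtimes Q$ form finitely many $\wh G$-orbits, and these are closed. Let
$\ga_\infty$ now be a tuple in inertia that generates our finite group, and
choose $\ga_i\to\ga_\infty$ as before. After enlarging $L$, for each orbit
$\Theta$ there is an $f_\Theta\in\cA_k[1/\ell]$ such that
$f_\Theta(\rho(\ga_\infty))$ equals $1$ if the restriction of $\rho$ lies in
$\Theta$, and equals $0$ otherwise.

An element of $\cH_i\otimes\ov\bQ_\ell$ that annihilates every irreducible
representation is zero \cite[2.20]{BZ}. So for $i=\infty$ and all large $i$, the
element $z_i(f_\Theta,\ga_i)$ is a central idempotent. The difference
\[
\varepsilon=z_i(f_\Theta,\ga_i)-\eta_i\big(z_\infty(f_\Theta,\ga_\infty)\big)
\]
of two commuting idempotents satisfies $\varepsilon^3=\varepsilon$. For large
$i$, it lies in $\lambda\cH_i$ by Theorem \ref{ss:convergence}. It then lies in
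$\lambda^m\cH_i$ for all $m$, so it is zero. There are finitely many $\Theta$,
so for large $i$ this holds for all of them, and \ref{ss:pseudo}.b) gives the
result.
\end{proof}

\subsection{}
It remains to pass from sequences to a uniform bound.

\begin{proof}[Proof of Theorem A and Theorem B]
Suppose that one of the theorems fails. Then for each large $i$, there is a pair
$(E_i,\pi_i)$ with $e_i\geq i$ for which it fails with $d=i$. Apply Proposition
\ref{ss:ramification} to this sequence. For large $i$, the subgroups $P$ and
$P_i$ contain $I_\infty^i$ and $I_i^i$, so part i) holds with $d=i$. Part ii)
holds for large $i$ by Proposition \ref{ss:compare}. This is a contradiction.
\end{proof}

\appendix

\section{Continuity of the matching of double cosets}\label{s:Kazhdan}
In this appendix, we recall the definition of $\eta$ and deduce Proposition
\ref{ss:Kazhdan} from it. For split groups, the maps $\kappa_a$ and $\nu_a$
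below come directly from $\cO_\infty/t^a\cong\cO_i/\pi_i^a$ and $t\mapsto\pi_i$,
and $\eta$ is Kazhdan's isomorphism.

\subsection{}\label{ss:recipe}
Write $T_i\subseteq G_i$ for the maximal torus in the pinning, and write $o$ for
the associated special vertex. Let $\cK_i$ be the smooth affine model of $G_i$
whose integral points form the maximal bounded subgroup fixing $o$. Write
$K_i^a$ for the kernel of $\cK_i(\cO_i)\to\cK_i(\cO_i/\pi_i^a)$, so that
$K_i=K_i^n$. Define $T_i^a$ in the same way, using the N\'eron model of $T_i$.
For every $a$ and all large $i$, there are isomorphisms
\[
\kappa_a:\cK_\infty(\cO_\infty)/K_\infty^a\cong\cK_i(\cO_i)/K_i^a
\qquad\text{and}\qquad
\nu_a:T_\infty(E_\infty)/T_\infty^a\cong T_i(E_i)/T_i^a.
\]
Both are restrictions of group isomorphisms defined over the maximal unramified
extensions. There, $\kappa_a$ is specified on the big cell, which is dense in
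the special fiber. It is the isomorphism of Chai--Yu \cite{CY} on the torus, and
it transports coordinates along \eqref{eq:Deligne} on each root group
\cite{Gan19}. The map $\nu_a$ is the isomorphism of Chai--Yu on the maximal
bounded subgroup. On a complement, it matches the norms of the values of fixed
cocharacters at congruent uniformizers of $F_\infty$ and $F_i$.

By the Cartan decomposition, each double coset has the form
$K_\infty kbk'K_\infty$, where $k,k'\in\cK_\infty(\cO_\infty)$, and $b$ lies in
a fixed set of representatives in $T_\infty(E_\infty)$. By definition, $\eta_i$
sends its indicator function to that of
$K_i\kappa_n(k)\nu_n(b)\kappa_n(k')K_i$.

\subsection{}\label{ss:entries}
The isomorphism of Chai--Yu is characterized as follows: it matches two points
whenever all characters of the split torus take sufficiently congruent values on
them \cite[\S1.5]{AV}. Over the maximal unramified extension, every integral
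point of $\cK_\infty$ is a product of two integral points of the big cell. On
the big cell, matrix entries in a representation of $\Gs$ are universal
polynomials in the characters and root coordinates. We therefore have:
\begin{enumerate}[a)]
\item The maps $\kappa_a$ and $\nu_a$ are compatible as $a$ varies.
\item Let $a_i\to\infty$ sufficiently slowly. Suppose that $g_i\in G_i(E_i)$
matches $g_i'\in G_\infty(E_\infty)$ under $\kappa_{a_i}$ or $\nu_{a_i}$, and
that the $g'_i$ are bounded. Then their matrix entries are congruent to a
precision that tends to infinity. So $g_i\to g_\infty$ in $\bG$ if and only if
$g_i'\to g_\infty$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{ss:Kazhdan}]
In a weight basis of a faithful representation of $\Gs$, the group
$\cK_i(\cO_i)$ is cut out of $G_i(E_i)$ by lower bounds on the valuations of
matrix entries. These bounds depend only on $o$, so $\coprod_i\cK_i(\cO_i)$ is
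compact and open in $\bG$. If $k_i\to k_\infty$ in this subset, possibly along a
subsequence, then a) and b) show that $k_i$ matches $k_\infty$ under $\kappa_n$
for large $i$. Hence $\bK=\coprod_iK_i$ is also compact and open.

By a) and b) again, every element of $\cK_\infty(\cO_\infty)$ or
$T_\infty(E_\infty)$ is a limit of elements that match it at level $n$. This has
two consequences. First, every point of $\bK$ lies on a continuous section of
$\bK\to\Nb$. Second, for a given double coset in $G_\infty(E_\infty)$, the union
over $i\in\Nb$ of the matching double cosets is the fiberwise product
$\bK g\bK$ for some $g\in G(\BE)$. This set is compact. It is also open, being
the union of the translates $kg\bK$ as $k$ runs over continuous sections of
$\bK$. So its indicator function lies in $C_c^\infty(\bG)$, and the proposition
follows by linearity.
\end{proof}

\end{document}
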